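\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\mc}{\operatorname{mc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf A threshold theorem for approximating the topological Tutte polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ellis-Monaghan and Sarmiento showed that, when $(x-1)yz^2=1$, the topological Tutte polynomial $R(G;x,y,z)$ of Bollob\'as and Riordan is a transition polynomial of the medial graph, with weight $t=1/z$ for each circuit. We determine the complexity of approximating the transition polynomial for all $t>0$ and all nonnegative transition weights. There is a fully polynomial randomized approximation scheme (FPRAS) for $t\le2$. For $t>2$, and any fixed weights of which at least two are positive, approximation within an exponential factor is NP-hard. For the full polynomial $R$, with $x>1$ and $y,z>0$, we prove hardness at every point with $z<1/2$, and give a further FPRAS on the three-dimensional region $z\ge1$, $(x-1)yz^2\le1$. We conclude with the corresponding thresholds for the circuit partition, Martin and interlace polynomials and for the bracket of a virtual link diagram.
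\end{abstract}

\section{Introduction}

Jaeger, Vertigan and Welsh~\cite{JVW} proved that almost every evaluation of the Tutte polynomial $T(G;x,y)$ is \#P-hard, and since then a central question has been which evaluations can be approximated. In the quadrant $x,y>1$ the relevant parameter is $q=(x-1)(y-1)$. Jerrum and Sinclair~\cite{JS} gave an FPRAS for $q=2$, and Anari, Liu, Oveis Gharan and Vinzant~\cite{ALOV} gave one for $q\le1$. Goldberg and Jerrum~\cite{GJ} showed that for $q>2$ the problem is as hard as approximately counting independent sets in bipartite graphs.

Bollob\'as and Riordan~\cite{BR01,BR02} introduced a Tutte polynomial $R(G;x,y,z)$ for ribbon graphs, which reduces to the classical one at $z=1$. In~\cite{EMS}, Ellis-Monaghan and Sarmiento identified its restriction to the surface $(x-1)yz^2=1$ with a transition polynomial $Q$, in the sense of Jaeger~\cite{Jae}, of the medial graph. The polynomial $Q$ sums over the partitions of a 4-regular graph into circuits, with a local weight at each vertex and a weight $t$ for each circuit. Its specializations include the Martin polynomial and the Kauffman bracket.

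Exact evaluation of these polynomials is hard in general (see~\cite{BH,GS,Whi}). As far as we know, approximation of $Q$ on general graphs has been understood only at three values of $t$. The value $t=1$ is trivial. At $t=2$ the unweighted polynomial counts Eulerian orientations, for which Mihail and Winkler~\cite{MW} gave an FPRAS, and the weighted polynomial is a six-vertex model covered by the recent FPRAS of Chen and Liu~\cite{CL}. The coefficient of $t$, which governs the limit $t\to0$, counts weighted Euler tours, and is also treated in~\cite{CL}. We know of no earlier inapproximability result for $Q$ at positive parameters.

We settle the whole range $t>0$. Our main result, Theorem~\ref{threshold}, is that $Q$ has an FPRAS when $t\le2$, and is NP-hard to approximate within an exponential factor when $t>2$. The threshold does not depend on the transition weights, as long as two of them are positive, and the hard instances are medial graphs of orientable ribbon graphs.

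We also leave the surface $(x-1)yz^2=1$. For $x>1$ and $y>0$, Theorem~\ref{BR} shows that $R$ is NP-hard to approximate at every point with $0<z<1/2$. It also gives an FPRAS whenever $z\ge1$ and $(x-1)yz^2\le1$. Both results concern ribbon graphs of unrestricted genus.

We then apply these theorems to the circuit partition, Martin and interlace polynomials, and to virtual links.

\section{Preliminaries}

Our conventions for ribbon graphs and medial graphs are those of~\cite{BR02,EMS}. Graphs may have loops and multiple edges. We discard isolated vertices, which contribute only known factors. All fixed parameters are rational, and $[\,\cdot\,]$ denotes the indicator of a statement. An \emph{FPRAS} is a randomized algorithm that, with probability at least $3/4$, estimates a quantity with relative error at most $\eps$, in time polynomial in $1/\eps$ and the input size.

For a set $A$ of edges of a ribbon graph $G$, let $k(A)$, $r(A)$, $n(A)$ and $bc(A)$ be the number of components, the rank, the nullity and the number of boundary components of the spanning subgraph on $A$. We set the orientability variable of~\cite{BR02} equal to~1.

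\begin{defi}
The topological Tutte polynomial of $G$ is
\[
R(G;x,y,z)=\sum_{A\subseteq E(G)}(x-1)^{r(G)-r(A)}y^{n(A)}z^{k(A)-bc(A)+n(A)}.
\]
\end{defi}

Put $q=(x-1)yz^2$, $\nu=yz$ and $t=1/z$. Collecting exponents gives
\begin{equation}\label{RZ}
\begin{gathered}
R(G;x,y,z)=(x-1)^{-k(G)}\nu^{-|V(G)|}Z(G;q,\nu,t),\\
Z(G;q,\nu,t)=\sum_A q^{k(A)}\nu^{|A|}t^{bc(A)}.
\end{gathered}
\end{equation}

Let $F$ be a 4-regular graph. A \emph{transition} at a vertex is one of the three partitions of its half edges into two pairs. A \emph{state} $S$ chooses a transition $S_v$ at each vertex $v$, and so divides the edges into $c=c(S)$ circuits. A \emph{weight system} $w$ gives each transition a nonnegative weight, not all three being zero at any vertex.

\begin{defi}
The transition polynomial is $Q(F;w,t)=\sum_S t^{c(S)}\prod_v w_v(S_v)$.
\end{defi}

In a 2-in, 2-out digraph, two of the transitions at each vertex are \emph{coherent}, meaning that they pair incoming with outgoing half edges. The digraph is \emph{labelled} if at each vertex these two are designated first and second. We write $Q(F;\alpha,\beta,\gamma,t)$ when the first, second and incoherent transitions have weights $\alpha,\beta,\gamma$. Glue a disc along every circuit of the state consisting of first transitions, and along every circuit of the state consisting of second transitions. This shows that a labelled digraph is the medial graph $G_m$ of an orientable ribbon graph $G$, with the first transitions \emph{uncut} and the second \emph{cut}.

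\begin{prop}[\cite{EMS}]\label{medial}
For any ribbon graph $G$, the circuits of the state of $G_m$ that is uncut on $A$ and cut elsewhere are the boundary components of $A$. Hence $Z(G;1,\nu,t)=Q(G_m;w,t)$, where $w$ gives the uncut, cut and crossing transitions the weights $\nu,1,0$.
\end{prop}

For $U\subseteq V(F)$, let $S^U$ be the graph obtained by splitting each vertex outside $U$ according to $S$ and suppressing the resulting vertices of degree two. It is 4-regular apart from free loops, and it does not depend on the transitions at $U$. Let $c_U$ be its number of components, including free loops. We abbreviate $c_{\{u\}}$ and $c_{\{u,v\}}$ to $c_u$ and $c_{uv}$.

Write $u\sim v$ if the same two distinct circuits of $S$ pass through $u$ and through $v$. Thus $u\sim u$ means that two different circuits meet at $u$. With $\phi_u=t^{-[u\sim u]}$, we have, for all $u$ and $v$,
\begin{equation}\label{touch}
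t^{c_u}=t^c\phi_u,\qquad t^{c_{uv}}=t^c\phi_u\phi_v\,t^{[u\sim v]}.
\end{equation}

\section{Rapid mixing}\label{mixing}

In this section we bound the spectral gap of the natural Markov chain on states. We reveal the vertices one at a time, correct the resulting imbalance by a local move, and control the cost by a quadratic form. This plan is adapted from the transport argument for common bases in~\cite{OAI}, and is related to the Bochner-type arguments of~\cite{CL,Gob}. The new ingredient is the form in Lemma~\ref{form}.

Number the vertices $1,\dots,n$ and scale each $w_v$ to be a probability vector. Let $\E$ denote expectation when the $S_v$ are independent with these laws. Let $\F_u$ be the $\sigma$-field generated by $S_1,\dots,S_u$, and let $\Var_u$ denote variance over $S_u$ alone. A positive function $W$ defines the probability measure $\mu(g)=\E[Wg]/\E W$.

The \emph{Glauber dynamics} for $\mu$ chooses a uniformly random vertex and resamples its transition from the conditional law. Put
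\[
\mathcal E(g)=\sum_u\mu\bigl(\Var_\mu(g\mid S_v,\ v\ne u)\bigr).
\]
If $\Var_\mu g\le C\mathcal E(g)$ for all $g$, then the chain has spectral gap at least $1/(Cn)$. Recall that a variance is the least mean square deviation from a constant. So if $0\le P_u\le CW$ and $P_u$ does not depend on $S_u$, then
\begin{equation}\label{compare}
\sum_u\E[P_u\Var_u g]\le C\,\E W\cdot\mathcal E(g).
\end{equation}

\begin{lem}\label{sweep}
Let $\E f=0$, and for each $u$ let $P_u\ge0$ be a function that does not depend on $S_u$. Define $f_0=f$ and
\[
h_u=\frac{\E[f_{u-1}\mid\F_u]}{\E[P_u\mid\F_u]},\qquad f_u=f_{u-1}-h_uP_u,
\]
with $0/0=0$. Suppose that each numerator vanishes wherever its denominator does. Then $\E[f_u\mid\F_u]=0$ for all $u$, and $f=\sum_uh_uP_u$. Moreover $\E[h_uH]=0$ whenever $H$ does not depend on $S_u$, and for every $g$,
\begin{equation}\label{CS}
(\E[fg])^2\le\Bigl(\sum_u\E[h_u^2P_u]\Bigr)\Bigl(\sum_u\E[P_u\Var_ug]\Bigr).
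\end{equation}
\end{lem}

\begin{proof}
The choice of $h_u$ gives $\E[f_u\mid\F_u]=0$. In particular $f_n=0$, so $f=\sum_uh_uP_u$. The denominator of $h_u$ does not depend on $S_u$, and the numerator averages over $S_u$ to $\E[f_{u-1}\mid\F_{u-1}]=0$. Hence $h_u$ has mean zero over $S_u$, and $\E[h_uH]=0$. In $\E[h_uP_ug]$ we may therefore subtract from $g$ its mean over $S_u$. The Cauchy--Schwarz inequality now gives~\eqref{CS}.
\end{proof}

Fix points $j$ and $p$ on different edges of $F$. Let
\begin{equation}\label{Pu}
P_u=t^{c_u}\,[\text{the circuit through $j$ visits $u$}].
\end{equation}
Call a pair $\{u,v\}$ \emph{split} if $j$ and $p$ lie on two different edges of $S^{\{u,v\}}$, one incident with $u$ and the other with $v$. Here $u=v$ is allowed. Call a split pair \emph{exceptional} if $u\neq v$, both of these edges join $u$ to $v$, and no other edge does. Define
\[
P^p_{uv}=\begin{cases}
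t^{c_{uv}+1}&\text{if $\{u,v\}$ is exceptional},\\
t^{c_{uv}}&\text{if $\{u,v\}$ is split but not exceptional},\\
0&\text{otherwise.}
\end{cases}
\]
Since $P_u$ is determined by $S^{\{u\}}$, it does not depend on $S_u$. Likewise $P^p_{uv}$ depends on neither $S_u$ nor $S_v$.

\begin{lem}\label{form}
Let $0<t\le2$ and fix a state. If real numbers $h_u$ satisfy $\sum_uh_uP_u=0$, then $\sum_{u,v}h_uh_vP^p_{uv}\le0$.
\end{lem}

\begin{proof}
If $j$ and $p$ lie on one circuit (Case 1), they cut it into two arcs, which we call the \emph{sides}. If they lie on different circuits (Case 2), the first side is the circuit through $j$ and the second is the circuit through $p$. Let $\mathcal A$, $\mathcal B$ and $\mathcal X$ be the sets of vertices visited by the first side only, by the second side only, and by both.

A pair is not split if one of its vertices is on neither side, or if it is contained in $\mathcal A$ or in $\mathcal B$. We claim that for the remaining pairs the ratio $P^p_{uv}/(t^c\phi_u\phi_v)$ is as follows.
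\[
\begin{array}{c|ccc}
 &u\in\mathcal A,\ v\in\mathcal B&u\in\mathcal X,\ v\in\mathcal A\cup\mathcal B&u,v\in\mathcal X\\ \hline
\text{Case 1}&t&1&1\\
\text{Case 2}&1&1&t
\end{array}
\]
By~\eqref{touch}, a split pair has ratio 1, multiplied by $t$ if it is exceptional and by $t$ if $u\sim v$.

Let $u\in\mathcal A$ and $v\in\mathcal B$. In Case 1 the edges through $j$ and $p$ both join $u$ to $v$. Further edges join $u$ to $v$ exactly when a second circuit visits both, that is, when $u\sim v$. So exactly one factor $t$ occurs. In Case 2 the two edges are loops at $u$ and at $v$, and $u\not\sim v$.

Let $u\in\mathcal X$ and, by symmetry, $v\in\mathcal A$. Then $u\not\sim v$. The second side visits $u$ once and misses $v$. The first side visits $u$ once and $v$ at least once, so its sequence of visits to $\{u,v\}$, read from $j$, begins or ends with $v$. Hence the pair is split. In Case 2 the edge through $p$ is a loop. In Case 1 one of the two edges is a loop unless the sequence is $vuv$, and then four edges join $u$ to $v$. So the pair is not exceptional.

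Let $u,v\in\mathcal X$. The two edges are either loops at $u$ and at $v$, or two of four edges joining $u$ to $v$. So the pair is split and not exceptional. We have $u\sim v$ in Case 2 but not in Case 1. This proves the claim.

Let $A,B,X$ be the sums of $h_u\phi_u$ over $\mathcal A,\mathcal B,\mathcal X$. In Case 1 the hypothesis says $A+B+X=0$, and the form divided by $t^c$ is
\[
2tAB+2X(A+B)+X^2=-\tfrac t2(A-B)^2-\bigl(1-\tfrac t2\bigr)(A+B)^2.
\]
In Case 2 the hypothesis says $A+X=0$, and the form divided by $t^c$ is
\[
2AB+2X(A+B)+tX^2=(t-2)A^2.
\]
Both are nonpositive when $0<t\le2$.
\end{proof}

\begin{thm}\label{gap}
Let $F$ be a 4-regular graph on $n$ vertices with any weight system, let $0<t\le2$, and let $W=t^c$. Then for every $g$,
\[
\Var_\mu g\le16n^2\max(1,1/t)\,\mathcal E(g).
\]
\end{thm}

\begin{proof}
By continuity we may assume that all weights are positive. Fix a vertex $k$ and the transitions at $1,\dots,k-1$. Until the last paragraph, all expectations are conditional on these transitions. For a transition $a$ at $k$, let $\E^a$ denote further conditioning on $S_k=a$, and put
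\[
Z_a=\E^a[t^c],\quad Z'=\E[t^{c_k}],\quad m_a=\frac{\E^a[t^cg]}{Z_a},\quad m_a'=\frac{\E^a[t^{c_k}g]}{Z'}.
\]
Note that $\E^a[t^{c_k}]=Z'$ and $Z_a\le2Z'$. The main step is to prove
\begin{equation}\label{step}
Z_a(m_a-m_a')^2\le8n\sum_{u>k}\E^a[t^{c_u}\Var_ug].
\end{equation}

Choose an edge $e$ at $k$. Insert on $e$ a new vertex $o$ carrying a loop, and fix its transition so that the circuit along $e$ visits $o$ twice. This changes none of the numbers $c$ and $c_u$. Let $j$ be a point of $e$, and define $P_u$ by~\eqref{Pu}. Then $P_o=t^c$ and $P_k=t^{c_k}$. We apply Lemma~\ref{sweep} under $\E^a$, with the coordinates $u>k$, to
\[
f=P_o/Z_a-P_k/Z'.
\]

To check its hypothesis, suppose that $\E^a[P_u\mid\F_u]=0$ for some choice of the transitions before $u$. Split $o$ and the vertices before $u$ accordingly. Then $u$ is not in the component of $j$, since an Euler tour of that component has positive probability. Now $f_{u-1}/t^c$ is determined by the circuit through $j$. Hence $f_{u-1}$ is the product of a function of the transitions in the component of $j$ and a positive function of the other transitions. Its conditional mean is zero, so the first factor has mean zero. Therefore $\E^a[f_{u-1}\mid\F_u]=0$, as required.

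We obtain functions $h_u$ for $u>k$. Set $h_o=-1/Z_a$, $h_k=1/Z'$, and $h_u=0$ for $u<k$. Then $\sum_uh_uP_u=0$ in every state under consideration. Let $p$ be the midpoint of an edge other than $e$, apply Lemma~\ref{form}, and take expectations.

If $v>k$, and $u$ is $o$ or precedes $v$, then $h_uP^p_{uv}$ does not depend on $S_v$. So the term $h_uh_vP^p_{uv}$ has mean zero. The diagonal terms at $o$ and $k$ are nonnegative, and $P^p_{ok}\le2t^{c_{ok}}=2t^{c_k}$. Hence
\[
\sum_{u>k}\E^a[h_u^2P^p_{uu}]\le\frac{2\,\E^a[P^p_{ok}]}{Z_aZ'}\le\frac4{Z_a}.
\]
If $u>k$ and $P_u>0$, then $j$ lies on one of the two loops at $u$ in $S^{\{u\}}$. For any $p$ on the other loop, $P^p_{uu}=P_u$. Summing over the fewer than $2n$ choices of $p$ gives $\sum_{u>k}\E^a[h_u^2P_u]\le8n/Z_a$. Since $\E^a[fg]=m_a-m_a'$ and $P_u\le t^{c_u}$, inequality~\eqref{CS} gives~\eqref{step}.

Let $m'=\sum_aw_k(a)m_a'$. By Jensen's inequality,
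\[
Z'\sum_aw_k(a)(m_a'-m')^2\le\E[t^{c_k}\Var_kg].
\]
Combining this with~\eqref{step} and $Z_a\le2Z'$, we get
\[
\sum_aw_k(a)Z_a(m_a-m')^2\le16n\sum_{u\ge k}\E[t^{c_u}\Var_ug].
\]
Put $g_k=\mu(g\mid\F_k)$. The left side is at least $\E[t^c(g_k-g_{k-1})^2]$, because $g_{k-1}$ is the mean of the $m_a$ with weights $w_k(a)Z_a$.

Finally, average over the transitions at $1,\dots,k-1$ and sum over $k$. Martingale increments are orthogonal, so
\[
\E W\cdot\Var_\mu g\le16n^2\sum_u\E[t^{c_u}\Var_ug].
\]
As $t^{c_u}\le\max(1,1/t)\,t^c$, the theorem follows from~\eqref{compare}.
\end{proof}

When $t\le1$ the points $j$ and $p$ are not needed, and we can weight components as well as circuits.

\begin{thm}\label{gap2}
Let $G$ be a ribbon graph, let $\nu>0$ and $0<q,t\le1$, and let $\mu(A)$ be proportional to $q^{k(A)}\nu^{|A|}t^{bc(A)}$. Then $\Var_\mu g\le\mathcal E(g)/(qt)$ for every $g$.
\end{thm}

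\begin{proof}
Identify $A$ with a state of $G_m$ by Proposition~\ref{medial}, and let $W=q^{k(A)}t^c$. Put
\[
P_{uv}=q^{k(A\cup\{u,v\})}t^{c_{uv}},\qquad P_u=P_{uu}.
\]
Then $P_{uv}$ depends on neither $S_u$ nor $S_v$. Write $u\parallel v$ if the edges $u$ and $v$ join the same two distinct components of $A$. By~\eqref{touch} and its analogue for components,
\[
\frac{P_uP_v}W-P_{uv}=\frac{P_uP_v}W\bigl(1-q^{[u\parallel v]}t^{[u\sim v]}\bigr).
\]
The last factor equals $(1-q)[u\parallel v]+(1-t)q^{[u\parallel v]}[u\sim v]$. Each class of $\sim$ either lies within a class of $\parallel$ or contains no edge joining distinct components. So this matrix is a nonnegative combination of all-ones blocks, and is positive semidefinite.

Apply Lemma~\ref{sweep} to $f=W(g-\mu(g))$. The terms $h_uh_vP_{uv}$ with $u\ne v$ have mean zero, so
\[
\sum_u\E[h_u^2P_u]=\E\sum_{u,v}h_uh_vP_{uv}\le\E[f^2/W]=\E W\cdot\Var_\mu g.
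\]
Also $\E[fg]=\E W\cdot\Var_\mu g$ and $P_u\le W/(qt)$. Now use~\eqref{CS} and~\eqref{compare}.
\end{proof}

\begin{cor}\label{fpras}
For fixed $0<t\le2$ there is an FPRAS for $Q(F;w,t)$, with $F$ and rational $w$ as input. For fixed $\nu>0$ and $0<q,t\le1$ there is an FPRAS for $Z(G;q,\nu,t)$.
\end{cor}

\begin{proof}
A state maximizing $\prod_vw_v(S_v)$ has $\mu$-probability $e^{-O(n)}$. The gap bounds therefore imply that the chain started there mixes in polynomial time~\cite[Chapter 12]{LPW}. We count by annealing, as in~\cite{JS}. At $q=t=1$ we have $\E W=1$. Move linearly to the given parameters in $O(n)$ equal steps, each changing $W$ pointwise by a bounded factor. The gap bounds hold uniformly along this path. Each successive ratio of the values $\E W$ is the $\mu$-mean of a function bounded above and away from zero, so polynomially many samples estimate the product of the ratios.
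\end{proof}

\section{Hardness}\label{hardness}

Throughout this section we fix $\alpha,\beta>0$, $\gamma\ge0$ and $t>2$. We write $Q(F)$ for $Q(F;\alpha,\beta,\gamma,t)$, and put $s=t-1>1$.

The random-cluster model on the complete graph has a first-order phase transition when the cluster weight exceeds two~\cite{BGJ}, a fact used for hardness by Goldberg and Jerrum~\cite{GJ}. Encoding a cut by the phases of large gadgets is an idea of Sly~\cite{Sly}. We use both. To reach NP-hardness we need neighbouring gadgets to prefer opposite phases, and we arrange this by making two circuits compete for one edge.

A \emph{switch} is a piece of a labelled digraph with two \emph{ends}, each consisting of one entering and one leaving half edge. Summing over its states, with a factor $t$ for each circuit closed inside it, gives a weight to each of the three pairings of these half edges. So a switch acts as a single vertex with those weights.

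Let $E$ be the pairing that joins each end to itself, $I$ the other coherent pairing, and $X$ the incoherent one. We say that the switch is \emph{closed} in state $E$ and \emph{open} otherwise. It is a \emph{$p$-switch} if, after its weights are scaled to sum to one, it is open with probability $p$ and $I$ has at least the weight of $X$.

\begin{lem}\label{switch}
There are $p$-switches for a dense set of $p\in(0,1)$.
\end{lem}

\begin{proof}
When switches are joined end to end, $I$ is the identity, $X^2=I$, $XE=EX=E$ and $E^2=tE$. Hence, for a switch $\iota I+\xi X+\eta E$, the numbers $\iota-\xi$, $\iota+\xi$ and $\iota+\xi+t\eta$ are multiplicative. So is $1+t\theta$, where $\theta=\eta/(\iota+\xi)$. A chain of an even number of equal switches has $\iota\ge\xi$.

A long chain of single vertices has $\iota>0$ and arbitrarily large $\theta$. Exchanging its two leaving half edges exchanges $I$ and $E$, and gives a switch with arbitrarily small $\theta=\theta_0>0$. Chains of $2\ell$ copies of this switch have $1+t\theta=(1+t\theta_0)^{2\ell}$. These values of $\theta$ are dense in $(0,\infty)$ as $\ell$ and $\theta_0$ vary, and $p=1/(1+\theta)$.
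\end{proof}

Suppose some edges of $F$ are \emph{marked}. Define $Q^*(F)$ like $Q(F)$, but with a factor $t$ only for the circuits that contain no marked edge. The next lemma removes marks, using the large-girth construction of Margulis~\cite{Mar}.

\begin{lem}\label{marks}
Fix $L$. Given a marked labelled digraph $F$ on $n$ vertices, one can construct in polynomial time an integer $\ell\geq1$ and a labelled digraph $F'$ on $\ell n$ vertices such that
\[
Q^*(F)^\ell\le Q(F')\le Q^*(F)^\ell\,t^{2n\ell/L}.
\]
\end{lem}

\begin{proof}
The matrices $A=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ generate a free group, so the matrices $A_i=B^iAB^{-i}$, $1\le i\le2n$, satisfy no nontrivial relation. A nonempty reduced word of length less than $L$ in them is a nonidentity matrix with entries of size $n^{O(L)}$. So for a suitable modulus $r$, polynomial in $n$, no such word is the identity in $\Gamma=\mathrm{SL}_2(\mathbb Z/r)$.

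Let $\ell=|\Gamma|\le r^4$, and take a copy of $F$ for each $g\in\Gamma$. Reattach the $i$th marked edge of copy $g$ so that its head is in copy $gA_i$. The circuits that avoid marked edges are unaffected. Any other circuit spells a word equal to the identity. This word is reduced, since a circuit repeats no edge. So each such circuit uses at least $L$ marked edges, and there are at most $2n\ell/L$ of them.
\end{proof}

We now construct the instance. For $K>1$, let $\tau_*$ be the positive solution of $\tau_*=\tanh(K\tau_*)$, so that $\tau_*\to0$ as $K\downarrow1$. Since $\log s>2(s-1)/(s+1)$ for $s>1$, and since $t>2$, we can fix $K>1$ with
\begin{equation}\label{K}
\log s>2K\,\frac{s-1}{s+1},\qquad \frac{2K(1+\tau_*)}t<1.
\end{equation}
Put $\lambda=4sK/t$. Fix a $\kappa$-switch with $s(1-\kappa)^2>1$, and let $\kappa_1\ge\kappa_2$ be its probabilities for $I$ and $X$.

A \emph{port} consists of two $\kappa$-switches $o,o'$, two edges $e,e^*$ from $o$ to $o'$, and two edges $b,b'$ from $o'$ to $o$. The edge $e^*$ is marked. When closed, $o$ pairs $b$ with $e$, and $o'$ pairs $e$ with $b'$. The possible unmarked circuits of a port are $be$, $b'e$ and $bb'$. They exclude one another, and their probabilities are $\rho$, $\rho$ and $\rho'$, where
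\begin{equation}\label{rho}
\rho=(1-\kappa)\kappa_1,\qquad\rho'=\kappa_2^2<s\rho^2.
\end{equation}

Let $H$ be a cubic graph on $m$ vertices, and let $\mc(H)$ be the size of its largest cut. Let $N$ be a large multiple of three. For each vertex $i$ of $H$ take a set $V_i$ of $N$ directed closed curves, called \emph{sites}. To \emph{join} two curves or edges by a switch means to cut each of them and insert one end of the switch. The marked digraph $F_H$ is built as follows.
\begin{enumerate}
\item Join every two sites in the same $V_i$ by a $p$-switch, where $p=p(N)$ satisfies $Np\to\lambda$. We call these \emph{bulk} pairs and bulk switches.
\item Join each site by a $p_0$-switch to its own new closed curve, which is marked.
\item Divide each $V_i$ into three equal groups, one for each edge at $i$. For each edge of $H$, match its two groups. This gives a perfect matching $M$ of the sites. For each $vv'\in M$ take a port, and join $v$ to $b$ and $v'$ to $b'$ by $\eps$-switches.
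\end{enumerate}
The parameter $\eps$ is small and independent of $N$, and $p_0$ is chosen below. We write $A\approx B$ if $|\log(A/B)|\le m\cdot o(N)$ as $N\to\infty$, uniformly in $H$.

Let $\E$ now refer to independent choices of the pairings of all the switches. Up to a factor $C_0^m$, where $C_0$ does not depend on $H$, we have $Q^*(F_H)=\E\,t^{c^*}$. Here $c^*$ counts unmarked circuits, with each switch treated as a vertex.

Given the pairings, form a graph $\Lambda$. Its nodes are the sites, the marked curves and the circuits of the ports. Its edges are the open joining switches. A tree component of $\Lambda$ yields exactly one circuit, which is unmarked precisely when all the nodes of the tree are. Let $T$ be the number of unmarked tree components, and let $Y$ be the number of circuits arising from components that are not trees. Then $T\le c^*\le T+Y$.

We shall twice use the following count. Consider a random graph on the sites, with independent edges drawn from the bulk pairs and $M$. Suppose that each bulk pair has probability $O(1/N)$, and that the probabilities at each site sum to at most $a$. Every cycle is a path closed up by a bulk pair. So the expected number of cycles of length at most $L$ is
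\begin{equation}\label{cycles}
O\Bigl(m\sum_{\ell<L}a^\ell\Bigr).
\end{equation}

\begin{lem}\label{trees}
We have $\E\,t^{c^*}\approx\E\,t^T$.
\end{lem}

\begin{proof}
We first show that $\E\,\Theta^Y\approx1$ for each fixed $\Theta>1$. A circuit traces a closed walk in $\Lambda$. If the edges of this walk form a tree, the circuit crosses each of them twice, and so uses both strands of each. It then uses every open switch at every node it visits, and the tree is a whole component. Hence each circuit counted by $Y$ traces a walk containing a cycle.

Fix $L$, and write $Y=Y_1+Y_2$, where $Y_1$ counts the walks of length greater than $L$. If $D$ bulk switches are open, then $Y_1\le(2D+4mN)/L$. Since $D$ is binomial with mean $O(mN)$, we get $\E\,\Theta^{2Y_1}\le e^{O(mN/L)}$.

Each circuit counted by $Y_2$ gives a cycle of length at most $L$ in the graph formed by the open bulk switches and all of $M$. It shares a bulk switch with at most $L$ other circuits. So at least $Y_2/(L+1)$ of these cycles have pairwise disjoint sets of bulk edges. By~\eqref{cycles}, the expected number of cycles of length at most $L$ is some $\omega=O_L(m)$. The probability that there are $r$ disjoint ones is at most $\omega^r/r!$. Hence $\E\,\Theta^{2Y_2}\le\exp(\omega\Theta^{2L+2})$. Apply the Cauchy--Schwarz inequality, let $N\to\infty$, and then let $L\to\infty$. This gives $\E\,\Theta^Y\approx1$.

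Finally, $0\le T\le2mN$, so for each $r>1$ H\"older's inequality gives
\[
\E\,t^{T+Y}\le(\E\,t^T)^{1-1/r}(\E\,t^{T+rY})^{1/r}\le\E\,t^T\cdot t^{2mN/r}(\E\,t^{rY})^{1/r}.
\]
Since $r$ is arbitrary, the lemma follows.
\end{proof}

Next we compare $\E\,t^T$ with an Ising model. For a set $U$ of nodes, let $e(U)$ be the number of edges of $\Lambda$ inside $U$. Expanding $t^T=(1+s)^T$ gives
\begin{equation}\label{expand}
\E\,t^T=\E\sum_Us^{|U|-e(U)},
\end{equation}
where $U$ ranges over the unions of unmarked tree components.

Enlarge the sum by allowing every union of unmarked components. Let $Z(\sigma)$ be the part of the enlarged sum in which $U$ meets the sites in the set with indicator function $\sigma$. If this set has $N_i$ sites in $V_i$, then independence gives
\begin{multline*}
Z(\sigma)=\prod_i\bigl(s(1-p_0)\bigr)^{N_i}(1-p)^{N_i(N-N_i)}(1-p+p/s)^{\binom{N_i}2}\\
\times\prod_{vv'\in M}\psi(\sigma_v,\sigma_{v'}).
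\end{multline*}

To find $\psi$, consider the switch joining a site $v$ to its port circuit. If that circuit is not in $U$, the switch contributes $f_{\sigma_v}$, where $f_0=1$ and $f_1=1-\eps$. If it is in $U$, the switch contributes $g_{\sigma_v}$, where $g_0=1-\eps$ and $g_1=1-\eps+\eps/s$. At most one circuit of the port is in $U$, so
\[
\psi(a,b)=f_af_b+s\rho\,(g_af_b+f_ag_b)+s\rho'g_ag_b.
\]
By~\eqref{rho},
\[
\psi(0,0)\psi(1,1)-\psi(0,1)^2=(s\rho'-s^2\rho^2)(f_0g_1-f_1g_0)^2<0.
\]
Writing $\tau_v=2\sigma_v-1$, we therefore have
\[
\psi(\sigma_v,\sigma_{v'})=C_1\exp\bigl(-h(\sigma_v+\sigma_{v'})-J\tau_v\tau_{v'}\bigr)
\]
with $J>0$. As $\eps\to0$ the function $\psi$ tends to a constant, so $h,J\to0$.

For small $\eps$, the first inequality in~\eqref{K} and Lemma~\ref{switch} allow us to choose $p_0=p_0(N)$ so that
\[
s(1-p_0)e^{-h}\longrightarrow\exp\Bigl(2K\frac{s-1}{s+1}\Bigr)=\exp\Bigl(\lambda\frac{s-1}{2s}\Bigr).
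\]
Put $x_i=N_i/N$, and let $\bar\tau_i=2x_i-1$ be the mean of $\tau$ on $V_i$. Including $e^{-hN_i}$, the factors belonging to $V_i$ have logarithm $o(N)$ plus
\[
N\lambda\Bigl(\frac{s-1}{2s}x_i-x_i(1-x_i)-\frac{s-1}{2s}x_i^2\Bigr)=\frac{KN}2(\bar\tau_i^2-1).
\]
Thus there is a constant $C_2$ such that, uniformly in $\sigma$,
\begin{equation}\label{ising}
\begin{gathered}
Z(\sigma)\approx C_2^{mN}\,\mathcal I(\tau),\\
\mathcal I(\tau)=\exp\Bigl(\frac{KN}2\sum_i\bar\tau_i^2-J\sum_{vv'\in M}\tau_v\tau_{v'}\Bigr).
\end{gathered}
\end{equation}

The function $\Phi(y)=\log(2\cosh y)-y^2/(2K)$ attains its maximum $\Phi_*$ exactly at $y=\pm K\tau_*$. Put
\[
\Psi(H)=m\Phi_*+\frac{J\tau_*^2}3\Bigl(2\mc(H)-\frac{3m}2\Bigr).
\]

\begin{lem}\label{cut}
For each $\delta>0$, if $\eps$ is small enough and then $N$ is large enough, then for every $H$,
\[
\Bigl|\frac1N\log\E\,t^T-m\log C_2-\Psi(H)\Bigr|\le\delta Jm.
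\]
\end{lem}

\begin{proof}
For the upper bound, use $\E\,t^T\le\sum_\sigma Z(\sigma)$ and~\eqref{ising}. There are at most $(N+1)^m$ possible vectors $(\bar\tau_i)$. Fix one, and put $y_i=K\bar\tau_i$. For each $\tau$ with these means,
\[
\frac{KN}2\bar\tau_i^2=y_i\sum_{v\in V_i}\tau_v-\frac{Ny_i^2}{2K}.
\]
Substitute this in $\mathcal I$, and then sum over all $\tau$ without restriction. The sum factors over $M$. A pair between $V_i$ and $V_{i'}$ contributes
\[
4\cosh y_i\cosh y_{i'}\,(\cosh J-\theta\sinh J),\qquad\theta=\tanh y_i\tanh y_{i'},
\]
and $\cosh J-\theta\sinh J\le e^{-J\theta+J^2/2}$ by Hoeffding's lemma. Hence
\begin{multline*}
\frac1N\log\sum_\tau\mathcal I(\tau)\le\sup_y\Bigl(\sum_i\Phi(y_i)-\frac J3\sum_{ii'\in E(H)}\tanh y_i\tanh y_{i'}\Bigr)\\
+\frac{mJ^2}4+\frac{m\log(N+1)}N.
\end{multline*}

Let $d(y)=\bigl|\,|\tanh y|-\tau_*\bigr|$. Replacing each $\tanh y_i$ by the nearer of $\pm\tau_*$ changes the bracket by at most $J\sum_id(y_i)$. The resulting signs define a cut of $H$. So the supremum is at most
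\[
\Psi(H)+m\sup_y\bigl(\Phi(y)-\Phi_*+Jd(y)\bigr).
\]
The last supremum is $o(J)$ as $J\to0$. Indeed, $d$ is bounded and continuous and vanishes at $\pm K\tau_*$, while $\Phi$ is bounded away from $\Phi_*$ outside any neighbourhood of these two points. This proves the upper bound.

For the lower bound, take signs $\zeta_i=\pm1$ defining a largest cut. Let $\Omega$ consist of those $\sigma$ that select exactly $\lfloor N(1+\zeta_i\tau_*)/6\rfloor$ sites from each group of $V_i$. The entropy of a coin with bias $(1+\tau_*)/2$ is $\Phi_*-K\tau_*^2/2$. Under the uniform measure on $\Omega$, a pair in $M$ between $V_i$ and $V_{i'}$ has mean $\tau_v\tau_{v'}$ equal to $\zeta_i\zeta_{i'}\tau_*^2+o(1)$. Jensen's inequality gives
\[
\frac1N\log\sum_{\sigma\in\Omega}\mathcal I(\tau)\ge\Psi(H)-m\cdot o(1).
\]

It remains to restore the condition in~\eqref{expand} that $U$ spans a forest. The fraction of $Z(\sigma)$ satisfying it is the probability that a certain random graph on the selected sites is acyclic. The edges of this graph are independent. A bulk pair is present with probability
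\[
\frac{p/s}{1-p+p/s}=\frac{\lambda+o(1)}{sN},
\]
and a pair in $M$ is present with probability $s\rho'(\eps/s)^2/\psi(1,1)=O(\eps^2)$.

For $\sigma\in\Omega$, the probabilities at a site sum to at most $2K(1+\tau_*)/t+O(\eps^2)+o(1)$. By~\eqref{K} this is bounded away from 1. So by~\eqref{cycles} the expected total number of cycles is $O(m)$. Each cycle has probability at most $1/2$. By Harris's inequality~\cite{Har}, decreasing events are positively correlated, so the graph is acyclic with probability at least $e^{-O(m)}$. With~\eqref{ising}, this proves the lower bound.
\end{proof}

\begin{thm}\label{hard}
Fix $\alpha,\beta>0$, $\gamma\ge0$ and $t>2$. There is a constant $C>1$ such that it is NP-hard to approximate $Q(F;\alpha,\beta,\gamma,t)$ within a factor $C^n$, for labelled digraphs $F$ on $n$ vertices.
\end{thm}

\begin{proof}
There is a $\delta_0>0$ such that it is NP-hard to estimate $\mc(H)$ with additive error $\delta_0m$ for cubic graphs $H$ on $m$ vertices~\cite{BK}. By Lemmas~\ref{trees} and~\ref{cut}, we can fix $\eps$ and $N$ so that, for all $H$,
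\[
\bigl|\log Q^*(F_H)-a_1m-a_2\mc(H)\bigr|\le\tfrac12a_2\delta_0m.
\]
Here $a_1$ and $a_2=\frac23NJ\tau_*^2>0$ do not depend on $H$. All the switches are now fixed, so $F_H$ has $n=O(m)$ vertices.

Apply Lemma~\ref{marks} to $F_H$. An approximation to $Q(F')$ within a factor $C^{\ell n}$ determines $\log Q^*(F_H)$ with error at most $n(\log C+2L^{-1}\log t)$. For $L$ large and $C$ close to 1, this is less than $\frac14a_2\delta_0m$. Using fixed rational approximations to $a_1$ and $a_2$, we recover $\mc(H)$ with error at most $\delta_0m$.
\end{proof}

\section{The threshold theorem}

We can now put the two halves together. When only one transition at each vertex has positive weight, $Q$ has a single term, and we exclude this case.

\begin{thm}[The threshold theorem]\label{threshold}
Fix $t>0$ and nonnegative weights $\alpha,\beta,\gamma$, at least two of them positive. Consider the problem of approximating $Q(F;w,t)$, where $F$ is a 4-regular graph on $n$ vertices and $w$ assigns $\alpha,\beta,\gamma$ in some order to the transitions at each vertex.
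\begin{enumerate}
\item If $t\le2$, there is an FPRAS. This remains true for arbitrary nonnegative weights given in the input.
\item If $t>2$, approximation within a factor $C^n$ is NP-hard for some $C>1$. In particular there is no FPRAS unless $\mathrm{NP}=\mathrm{RP}$.
\end{enumerate}
\end{thm}

\begin{proof}
Rename the weights so that $\alpha,\beta>0$, and apply Corollary~\ref{fpras} and Theorem~\ref{hard}.
\end{proof}

The hardness extends from the surface $q=1$ to every $q>0$, because components can be joined without disturbing the boundary count.

\begin{thm}\label{BR}
Fix $x>1$ and $y,z>0$, and let $q=(x-1)yz^2$.
\begin{enumerate}
\item If $q=1$ and $z\ge1/2$, or if $q\le1$ and $z\ge1$, then $R(G;x,y,z)$ has an FPRAS on all ribbon graphs, orientable or not.
\item If $z<1/2$, then for some $C>1$ it is NP-hard to approximate $R(G;x,y,z)$ within a factor $C^{|E(G)|}$, even on orientable ribbon graphs.
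\end{enumerate}
\end{thm}

\begin{proof}
The first part follows from~\eqref{RZ}, Proposition~\ref{medial} and Corollary~\ref{fpras}.

For the second, $t=1/z>2$. By Theorem~\ref{hard}, it is NP-hard to approximate $Z(G;1,\nu,t)$ within an exponential factor for oriented $G$. Let $G$ have $v\le2|E(G)|$ vertices. Add one new vertex. At each old vertex, add an untwisted loop whose ends are consecutive, and an untwisted edge from between those ends to the new vertex. If all $2v$ new edges are added to a set $A\subseteq E(G)$, the result is connected and has $bc(A)+1$ boundary components.

Form $G^+$ by replacing each new edge with $r$ parallel edges. Such a bundle acts in $Z$ as one edge of weight $\nu_r=((1+t\nu)^r-1)/t$. Deleting an edge multiplies $q^kt^{bc}$ by at most $t\max(1,q)$. Therefore
\[
1\le\frac{Z(G^+;q,\nu,t)}{qt\,\nu_r^{2v}\,Z(G;1,\nu,t)}\le\Bigl(1+\frac{t\max(1,q)}{\nu_r}\Bigr)^{2v}.
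\]
For a large fixed $r$, this loses an arbitrarily small exponential factor, and $G^+$ is orientable with $O(|E(G)|)$ edges. Now use~\eqref{RZ}.
\end{proof}

Theorem~\ref{BR} classifies the positive part of the surface $q=1$ completely, and all of the region $z<1/2$. It does not classify the points with $z\ge1/2$ that lie outside the two tractable sets. What is the boundary of the tractable region there? The hard instances also have unbounded genus, so the case $t>2$ remains undecided for plane graphs. Finally, the Martin polynomial has nonnegative coefficients, which makes negative circuit weights down to $t=-2$ a natural next case. Our argument needs $t>0$.

\section{Applications to circuits and links}

For an Eulerian graph $G$, the circuit partition polynomial is $J(G;t)=\sum_St^{c(S)}$, where $S$ ranges over all ways of pairing the half edges at each vertex. For an Eulerian digraph, $j(\vec G;t)$ is defined in the same way, with each incoming half edge paired to an outgoing one. To handle large degrees we use a shuffling network, as Ge and \v{S}tefankovi\v{c}~\cite{GS} did for Euler tours. With weights available the shuffle can be made exact (compare~\cite{AH}).

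\begin{cor}\label{circuit}
For fixed $0<t\le2$, both $J(G;t)$ and $j(\vec G;t)$ have an FPRAS, with no restriction on the degrees. For fixed $t>2$, both are NP-hard to approximate within an exponential factor, even when every vertex has four half edges.
\end{cor}

\begin{proof}
Hardness is Theorem~\ref{hard} with weights $(1,1,1)$ and $(1,1,0)$.

For the algorithm, take $d$ parallel wires. For $i=2,\dots,d$ in turn, and for $\ell=i,i-1,\dots,2$, exchange wires $\ell$ and $\ell-1$ with probability $(\ell-1)/\ell$. Stage $i$ moves the $i$th wire to a uniformly random position among the first $i$. By induction the result is a uniformly random permutation. Each exchange is a 4-valent vertex with weights $((\ell-1)/\ell,1/\ell,0)$.

In a digraph, replace each vertex by such a network leading from its incoming to its outgoing half edges. In a graph, feed all the half edges at a vertex into a network and join the outputs in fixed pairs. In both cases the induced pairing is uniform, and no circuit closes inside the network. So the polynomial is a known multiple of a transition polynomial, and Corollary~\ref{fpras} applies.
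\end{proof}

For connected graphs and digraphs, the Martin polynomials are given by $J(G;t)=tM(G;t+2)$ and $j(\vec G;t)=t\,m(\vec G;t+1)$. If $D$ is the interlace graph of an Euler tour of a 2-in, 2-out digraph $\vec G$, then its interlace polynomial satisfies $t\,q(D;t+1)=j(\vec G;t)$~\cite[Theorem 24]{ABS}. The graphs $D$ that arise are the circle graphs, which we take to be given by chord diagrams.

\begin{cor}
The Martin polynomial $M(G;x)$ has an FPRAS for $2<x\le4$, and is NP-hard to approximate within an exponential factor for $x>4$. The directed Martin polynomial $m(\vec G;x)$ and the interlace polynomial $q(D;x)$ of a circle graph have an FPRAS for $1<x\le3$, and are NP-hard to approximate within an exponential factor for $x>3$.
\end{cor}

\begin{proof}
Apply Corollary~\ref{circuit}, noting that $J$ and $j$ are multiplicative over components.
\end{proof}

Lastly, let $L$ be a link diagram on an oriented surface, with universe $\Gamma_L$. By~\cite{EMS}, its generalized Kauffman bracket is $[L](A,B,d)=d^{-1}Q(\Gamma_L;w,d)$, where $w$ gives weights $A$ and $B$ to the two splittings and weight zero to the crossing.

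\begin{cor}
Fix $A,B,d>0$. The bracket $[L](A,B,d)$ of a virtual link diagram has an FPRAS if $d\le2$. If $d>2$ it is NP-hard to approximate within an exponential factor, even for checkerboard colourable diagrams.
\end{cor}

\begin{proof}
The FPRAS is given by Corollary~\ref{fpras}. Every labelled digraph is the medial graph of an orientable ribbon graph, and so has a face 2-colouring. Choose each crossing so that its $A$-splitting is the first transition, and apply Theorem~\ref{hard} with weights $(A,B,0)$.
\end{proof}

\end{document}
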